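\documentclass[11pt]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\MC}{{\sf MC}}
\newcommand{\Rep}{{\sf Rep}}
\newcommand{\Perf}{{\sf Perf}}
\newcommand{\Bun}{{\sf Bun}}
\newcommand{\Hom}{{\sf Hom}}
\newcommand{\End}{{\sf End}}
\newcommand{\id}{{\sf id}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rmk}{Remark}[section]

\title[Hochschild cochains of smooth cyclic $A_\infty$-algebras]{Non-formality and universality for Hochschild cochains of smooth cyclic $A_\infty$-algebras}
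\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a $\Z$-graded, finite-dimensional smooth cyclic $A_\infty$-algebra over $\C$. By the non-commutative Bogomolov-Tian-Todorov theorem, the Lie bracket on the Hochschild cochains of $A$ is homotopically trivial. We prove that the cup product, in contrast, can be as complicated as an arbitrary finitely presented group. In every dimension $d\geq 74$, the unipotent representation functor of any such group is a retract of the Maurer-Cartan functor of the Hochschild cochain algebra of some $A$. Hence the theorems of Deligne-Griffiths-Morgan-Sullivan and Goldman-Millson fail for smooth and proper Calabi-Yau categories, and non-vanishing Massey products of every length occur.
\end{abstract}

\maketitle

\section{The failure of non-commutative formality}

Let $X$ be a compact K\"ahler manifold. The $\partial\overline\partial$-Lemma has two famous consequences. The first is the Bogomolov-Tian-Todorov theorem~\cite{Tia,Tod}: if $X$ is Calabi-Yau, its deformations are unobstructed. The second is the theorem of Deligne-Griffiths-Morgan-Sullivan~\cite{DGMS} that the de Rham algebra of $X$ is formal. Thus Massey products vanish, and by Goldman-Millson~\cite{GM} the representation varieties of $\pi_1(X)$ are quadratic at the trivial representation. Symplectic manifolds satisfy no such constraint. Every finitely presented group is the fundamental group of a closed symplectic manifold~\cite{Gom}, even of one with $c_1=0$~\cite{FP}.

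The non-commutative counterpart of a compact Calabi-Yau manifold is a finite-dimensional smooth cyclic $A_\infty$-algebra $A$~\cite{KS}. Its Hochschild cochain complex $C^*(A)$ carries a Lie bracket and a cup product. For the bracket the first consequence survives, with the Hodge-to-de-Rham degeneration taking the place of the $\partial\overline\partial$-Lemma. This is due to Katzarkov-Kontsevich-Pantev~\cite{KKP}, Iwanari~\cite{Iwa} and Tu~\cite{Tu}; see also~\cite{CH}. It is then natural to ask whether the second consequence survives for the cup product. Under mirror symmetry $C^*(A)$ models the quantum cohomology of a symplectic manifold, so the question is whether smoothness and properness force this manifold to look K\"ahler. We show that they do not: every finitely presented group can be seen in $C^*(A)$.

We work over $\C$ with cohomological degrees. Let $R=\C\oplus\m$ range over finite-dimensional local algebras, not necessarily commutative. For a dg algebra $B$ and a group $G$, put
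\begin{align*}
\MC_B(R)&=\{a\in B^1\otimes\m \mid da+a^2=0\}/(1+B^0\otimes \m),\\
\Rep_G(R)&=\Hom(G,1+\m)/\text{conjugation}.
\end{align*}
If $B$ is the de Rham algebra of a connected manifold $M$, then $\MC_B=\Rep_{\pi_1(M)}$. For an algebra or a category $\cC$ we abbreviate $\MC(\cC)=\MC_{C^*(\cC)}$, where $C^*(\cC)$ is a dg algebra under the cup product. For smooth and proper $\cC$, this functor describes deformations of the diagonal bimodule.

\begin{thm}\label{thm:main}
Let $G$ be a finitely presented group and let $d\geq 74$. There is a $\Z$-graded, finite-dimensional smooth cyclic $A_\infty$-algebra $A$ of dimension $d$, with $HH^0(A)=\C$, such that the following hold.
\begin{itemize}
\item[(A.)] The functor $\Rep_G$ is a retract of $\MC(A)$.
\item[(B.)] There is an injection $H^1(G,\C)\hookrightarrow HH^1(A)$ under which a Massey product is defined, respectively contains zero, for $G$ if and only if it is so for $A$. For every $n\geq 3$ there is a $G$ for which $C^*(A)$ has an $n$-fold Massey product not containing zero. In particular $C^*(A)$ need not be formal.
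\item[(C.)] For every $r$, the deformation functor of the trivial representation $G\to GL_r(\C)$ is a retract of the deformation functor of the bimodule $A^{\oplus r}$.
\end{itemize}
\end{thm}

\begin{rmk}
By Kaledin~\cite{Kal} these algebras have the degeneration property, so their own deformations are unobstructed by~\cite{Tu}. They are nevertheless far from varieties. If $X$ is smooth and projective with trivial canonical bundle, then the commutative deformations of the diagonal are unobstructed, and $\Lambda^2HH^1(X)\to HH^2(X)$ is injective by the Beauville-Bogomolov decomposition. So $\MC(\Perf X)$ has a commutative hull, and only groups with abelian unipotent completion can occur in (A.). The non-formality of certain orbifolds found in~\cite{NS} is of a different kind, being detected by the Frobenius property of the cohomology ring.
\end{rmk}

\begin{rmk}
The proof imitates the construction of surface bundles. Imposing the relations of $G$ by Dehn twists is an idea of Amor\'os-Bogomolov-Katzarkov-Pantev~\cite{ABKP}. Fukaya categories of surfaces with coefficients are studied in~\cite{DK,Chr,Mam}, and categorical mapping tori in~\cite{Kar}. Gluing such categories along circles follows Pascaleff-Sibilla~\cite{PS}, and the smoothness argument in Lemma~\ref{lem:glue} is modelled on one of Ganatra~\cite{Gan}. A closed surface of genus at least two only gives a periodic category. We obtain a $\Z$-graded proper category by cancelling the Euler characteristic of the surface against a shift which is a product of commutators of autoequivalences. The bound $74$ has not been optimized, and we make no claim about small dimensions.
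\end{rmk}

\section{Surface bundles of Calabi-Yau categories}

By a \emph{category} we mean a dg category of the form $\Perf(B)$. Functors, tensor products, fibre products and quotients are derived and idempotent completed. For a functor $\iota$ we write $\End(\iota)$ for its dg algebra of natural transformations, so that $C^*(\cC)=\End(\id_\cC)$. A quotient functor $q:\cP\to\cQ$ induces a map of dg algebras $C^*(\cP)\to \End(q)\simeq C^*(\cQ)$.

A \emph{Calabi-Yau class} of dimension $n$ on a smooth category $\Perf(B)$ is an element $\Omega\in HH_n(B)$ whose associated bimodule map $B^![n]\to B$ is invertible. Here $B^!=\Hom_{B^e}(B,B^e)$. We use the following known results.
\begin{itemize}
\item[(CY1)] A quotient of a smooth category is smooth, and the image of a Calabi-Yau class is a Calabi-Yau class~\cite[Proposition 3.10]{Kel2}.
\item[(CY2)] Call $X$ \emph{finite} if $\Hom^*(Y,X)$ is finite-dimensional for all $Y$. Then the character of the module $\Hom(-,X)$ sends $\Omega$ to a functional ${\rm tr}_X$ on $\End^n(X)$. The pairing $(f,f')\mapsto {\rm tr}_X(f f')$ between $\Hom^*(Y,X)$ and $\Hom^{n-*}(X,Y)$ is perfect for all $Y$~\cite[Section 2.3 and Theorem 3.1]{BD}.
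\item[(CY3)] If the category is also proper, then $HH^*$ lies in degrees $[0,2n]$, $HH_*$ lies in degrees $[-n,n]$, and $HH^0$ is a product of copies of $\C$~\cite[Theorem 1.1 and Corollary 2.7]{BGW}.
\end{itemize}
A \emph{$CY_n$ category} is a smooth proper category with $HH^0=\C$ and a Calabi-Yau class of dimension $n$. In this section we build a $CY_{n+37}$ category out of a $CY_n$ category with an action of a surface group.

\subsection*{The category of a surface}
Let $\Sigma$ be a compact oriented surface of genus $g\geq 2$ with one boundary circle and a framing. Choose points $p_1,\dots,p_{4g}$ in cyclic order on the boundary, and disjoint arcs $e_1,\dots,e_{2g}$ cutting $\Sigma$ into a disc, where $e_i$ joins $p_i$ to $p_{i+2g}$. Let $\pi=\pi_1(\Sigma,p_1)$, a free group, and let $\partial\in \pi$ be the boundary loop. The group $\bar\pi=\pi/\nc{\partial}=\pi_1(\Sigma/\partial\Sigma)$ is generated by the classes $t_i$ of the arcs, with the single relation
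\begin{equation}\label{eq:relation}
(t_1t_2^{-1}\cdots t_{2g-1}t_{2g}^{-1})(t_1^{-1}t_2\cdots t_{2g-1}^{-1}t_{2g})=1.
\end{equation}
Let $\cW=\Perf(W)$ be the wrapped Fukaya category of $\Sigma$, in the model of Haiden-Katzarkov-Kontsevich~\cite{HKK}, with $W$ the endomorphism algebra of the sum of the arcs. We recall its properties.
\begin{itemize}
\item[(W1)] The algebra $H^*W$ has a basis consisting of the identities $e_i$ and of the positively oriented boundary paths between the points $p_k$. Paths are multiplied by concatenation, and the product is zero if the endpoints differ. A full turn has degree $4g-2$. The higher products count discs~\cite[Section 3]{HKK}. Hence, after joining $p_1$ to each $e_i$ along the boundary through $p_i$, the algebra $W$ is graded by $\pi$. We use a $\pi$-graded dg model of it.
\item[(W2)] The category $\cW$ is smooth and has a Calabi-Yau class of dimension one~\cite[Section 7]{BD}.
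\item[(W3)] We have $HH^0(\cW)=\C$, and the Euler derivations of the grading give an isomorphism $H^1(\pi,\C)\cong HH^1(\cW)$. Indeed $HH^*(\cW)$ is the symplectic cohomology of $\Sigma$~\cite{Gan}, which agrees with $H^*(\Sigma)$ below degree $4g-2$; see also~\cite{BK}.
\item[(W4)] A non-separating simple closed curve $\gamma$ of winding number zero defines a finite object $L_\gamma$ with $\End^*(L_\gamma)=\C\oplus\C[-1]$. If $\gamma,\gamma'$ meet transversally in one point, then $\Hom^*(L_\gamma,L_{\gamma'})$ is one-dimensional. The object $L_\gamma$ is a band complex following $\gamma$, and its self-extension is given by varying the monodromy~\cite[Section 4]{HKK},~\cite{OPS}. So it is homogeneous for the grading by $\pi/\nc\gamma$, and $\xi\in H^1(\pi,\C)$ acts on it as $\xi(\gamma)$ times a generator of $\End^1(L_\gamma)$.
\end{itemize}
The two half turns joining the ends of $e_i$ have degrees adding up to $4g-2$. Changing the framing by $\xi\in H^1(\Sigma,\Z)$ changes degrees by $2\xi$. So there is a framing for which all half turns have degree between $2g-2$ and $2g$. \emph{We use such a framing throughout this section.}

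\begin{lem}\label{lem:graded}
As a $\pi$-graded bimodule, $W$ is perfect and isomorphic to $W^![1]$.
\end{lem}

\proof For any bimodule map $\varphi$ between graded bimodules, its degree preserving component $\varphi_1$ is again a bimodule map. So the graded Hom complex is a natural summand of the ungraded one, and $W$ is compact among graded bimodules. In particular $W^!$ is graded.

Let $\varphi:W^![1]\to W$ be an ungraded isomorphism. Put $\omega_i=\varphi^{-1}(e_i)$ in cohomology. By our choice of framing $e_iH^0(W)e_i=\C e_i$. Hence $\omega_i$ is homogeneous, say of degree $h_i\in\pi$. For a boundary path $\alpha$ from $e_i$ to $e_j$ we have $\alpha\omega_i=\omega_j\alpha\neq 0$, so $\deg\alpha$ conjugates $h_i$ to $h_j$. The boundary and the arcs carry all of $\pi$. Thus every $h_i$ is central in $\pi$, and so trivial. It follows that $\varphi_1$ and $\varphi$ agree on cohomology.\qed

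\subsection*{Coefficients}
Let $\pi$ act on a category $\cF$; this is simply a choice of $2g$ autoequivalences. Choose a generator $Z$ of $\cF$. Its endomorphisms in the orbit category form a $\pi$-graded dg algebra $B=\bigoplus_h\Hom(Z,hZ)$, in which each $B_h$ is an invertible $B_1$-bimodule. For a graded $W$-bimodule $M$, put $M\circ B=\bigoplus_h M_h\otimes B_h$. We define
\[ P=W\circ B,\qquad \cW(\cF)=\Perf(P).\]
Equivalently, $\cW(\cF)$ is the category of $\pi$-orbits of $\widetilde W\otimes\cF$, where $\widetilde W$ is the covering category whose objects are the lifts of the arcs to the universal cover. Thus $\cW(\cF)$ is functorial for equivariant functors, and it commutes with tensoring by a category with trivial action. Each arc gives a functor $\iota_i:\cF\to\cW(\cF)$.

\begin{lem}\label{lem:cy}
Let $\cF$ be a $CY_n$ category whose Calabi-Yau class $\Omega$ is fixed by $\pi$. Then $\cW(\cF)$ is smooth and has a Calabi-Yau class of dimension $n+1$.
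\end{lem}

\proof If $M$ is the free bimodule on a generator of degree $h$, then $M\circ B=P\otimes_{B_1}B_h\otimes_{B_1}P$. This is perfect since $B_1$ is smooth. Hence $M\circ B$ is perfect for every perfect graded $M$, and in particular $P$ is smooth.

Let $M,N$ be graded bimodules, and $\widetilde M,\widetilde N$ the corresponding equivariant $\widetilde W$-bimodules. The summands of trivial $\pi$-degree in $M\otimes_{W^e}N$ and in $(M\circ B)\otimes_{P^e}(N\circ B)$ are respectively the homotopy orbits
\[ \big(\widetilde M\otimes_{\widetilde W^e}\widetilde N\big)_\pi \quad\text{and}\quad \big((\widetilde M\otimes_{\widetilde W^e}\widetilde N)\otimes C_*(\cF)\big)_\pi,\]
where $C_*(\cF)$ denotes Hochschild chains. Since $\pi$ is free, $\Omega$ lifts to an equivariant map $\C[n]\to C_*(\cF)$. This gives a natural map from the first complex, shifted by $n$, to the second. For perfect $M$ take $N=M^!$ and apply this map to the canonical element. We obtain a natural bimodule map
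\[ \kappa_M:(M\circ B)^![n]\to M^!\circ B.\]
For $M$ free on a generator of degree $h$, it is induced from the isomorphism $B_h^![n]\to B_{h^{-1}}$ given by $\Omega$. So $\kappa_M$ is invertible for all perfect $M$. Now take $M=W$ and use Lemma~\ref{lem:graded}.\qed

\medskip
Next we restrict to the boundary. For a variable $x$ of even degree, write $\cF[x^{\pm1}]=\cF\otimes\Perf\,\C[x^{\pm1}]$, and let $j:\cF\to\cF[x^{\pm1}]$ be the canonical functor.

\begin{lem}\label{lem:boundary}
Let $\cF$ be proper. Suppose that we are given an isomorphism between the action of $\partial$ and an even shift $[m]$, and that $\nu=4g-2-m$ is not zero. Then there is a quotient functor
\[ q:\cW(\cF)\to\cF[x^{\pm1}],\qquad |x|=\nu,\]
natural in $\cF$, with the following properties.
\begin{enumerate}
\item Its kernel $\cN$ has a generator, and consists of the finite objects.
\item All spaces $\Hom^i(X,Y)$ and $\Hom^i(qX,qY)$ are finite-dimensional. The first is zero for $i/\nu\ll0$, and maps isomorphically to the second for $i/\nu\gg0$.
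\item The functor $q$ is injective on $H^*P$.
\item If $m=0$, then up to a shift $q\iota_i\cong j\oplus j\,t_i^{\pm1}[s_i]$, with $2g-2\leq|s_i|\leq 2g$.
\end{enumerate}
\end{lem}

\proof Let $x_k$ be the full turn starting at $p_k$. Its $\pi$-degree is conjugate to $\partial$. Transporting the given isomorphism along the boundary to $p_k$ yields a unit $u_k\in H^{-m}(B_{\deg x_k})$. By naturality, and since $m$ is even, transport around the whole boundary preserves the isomorphism. Hence
\[ x=\sum_k x_k\otimes u_k\in H^\nu P\]
is central. By (W1), $H^*P$ is a free $\C[x]$-module of finite rank.

Let $V=\bigoplus_i\iota_iZ$, and let $\cN$ be the thick subcategory generated by the cone of $x:V\to V[\nu]$. Consider the telescope $V[x^{-1}]$ among all $P$-modules. As $x$ is central, the telescope is right orthogonal to $\cN$. The cone of $V\to V[x^{-1}]$ is a colimit of objects of $\cN$. By~\cite{Nee}, the endomorphisms of $V$ in $\cW(\cF)/\cN$ are therefore $(H^*P)[x^{-1}]$, and morphisms from $V$ to any object are obtained by inverting $x$. This proves (3). It also proves (2) for $X=Y=V$, and hence in general. The cone of $x$ is finite, and $x$ acts nilpotently on $\Hom^*(V,X)$ when $X$ is finite. This proves (1).

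It remains to identify the quotient. The elements $\epsilon_k=(x_k\otimes u_k)/x$ are orthogonal idempotents with sum $1$. The full turn $x_1$ is a natural transformation $\iota_1\to\iota_1[\nu]$. Since $\C[x]$ is a free algebra, it extends $\iota_1$ to a functor on $\cF\otimes\Perf\,\C[x]$. Passing to telescopes gives a functor $\cF[x^{\pm1}]\to\cW(\cF)/\cN$ sending $jZ$ to the image of $\epsilon_1$. It is fully faithful because
\[ \epsilon_1(H^*P)[x^{-1}]\epsilon_1=(H^*B_1)[x^{\pm1}].\]
In the same way each $\iota_i$ splits in the quotient into two functors, one for each end $p_k$ of $e_i$. The boundary path from $p_1$ to $p_k$ identifies this summand with $j$, up to a shift by the degree of the path and the action of its $\pi$-degree. So our functor is an equivalence, and (4) follows. All these constructions commute with equivariant functors respecting the isomorphism $\partial\cong[m]$.\qed

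\subsection*{Gluing}
The next lemma is analogous to gluing a projective line from two affine lines.

\begin{lem}\label{lem:glue}
Let $q_\pm:\cP_\pm\to\cQ$ be two quotient functors as in Lemma~\ref{lem:boundary}, with degrees $\nu>0$ and $-\nu$, whose targets are identified by $x\mapsto x^{-1}$. Suppose that $\cP_\pm$ are smooth with Calabi-Yau classes $\Omega_\pm$ of dimension $d$, and that $HH^0(\cQ)=\C$. Then $\cC=\cP_+\times_\cQ\cP_-$ is a $CY_d$ category. The projection $\cC\to\cP_+$ is a quotient functor with kernel $\cN_-$.
\end{lem}

\proof A Hom complex of $\cC$ is the fibre of $\Hom_{\cP_+}\oplus\Hom_{\cP_-}\to\Hom_\cQ$. By Lemma~\ref{lem:boundary}(2) its cohomology is finite-dimensional, so $\cC$ is proper. The kernels $\cN_\pm$ embed in $\cC$, and morphisms from or to an object of $\cN_\pm$ are computed in $\cP_\pm$. Dividing by $\cN_-$ replaces $\Hom_{\cP_-}$ by $\Hom_\cQ$ in the formula above, so $\cC/\cN_-\to\cP_+$ is fully faithful. It is an equivalence because for $X\in\cQ$ the object $X\oplus X[1]$ lifts to $\cP_-$~\cite{Nee}. In particular $\cC$ has a generator; write $\cC=\Perf(H)$.

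By the localization sequence for Hochschild homology~\cite{Kel1}, the sequence
\[ HH_d(\cC)\to HH_d(\cP_+)\oplus HH_d(\cP_-)\to HH_d(\cQ)\]
is exact. By (CY1) the images of $\Omega_\pm$ are non-zero elements of $HH_d(\cQ)\cong HH^0(\cQ)=\C$. After rescaling, both classes come from one $\Omega\in HH_d(\cC)$.

The diagonal bimodule is a filtered colimit of perfect ones. So there is a perfect bimodule $K\to H$ such that $\Omega$ lifts to $H\otimes_{H^e}K$. Since $H$ is proper, $\Hom_\C(H,H)=H^\vee\otimes H$, where $H^\vee$ is the linear dual. Multiplication therefore gives a bimodule map $H\to\Hom_{H^e}(H,H^\vee\otimes H)$. Tensoring it with $K$ over $H^e$ turns the lift of $\Omega$ into the first arrow of a composition of bimodule maps
\[ \theta:H\to K\otimes_HH^\vee[-d]\to H^\vee[-d].\]
For $X\in\cC$, the functional $\theta(\id_X)$ is the image of $\Omega$ under the character of the module $\Hom(-,X)$. If $X\in\cN_\pm$, this module is pulled back from $\cP_\pm$, so $\theta(\id_X)$ is the trace defined by $\Omega_\pm$. By (CY2),
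\[ \theta:\Hom(X,Y)\to\Hom(Y,X)^\vee[-d]\]
is then a quasi-isomorphism for all $Y\in\cC$. For fixed $Y$, the cone of this map is thus a module in the variable $X$ which descends to $\cC/\langle\cN_+,\cN_-\rangle=\cQ$. Its values have finite-dimensional cohomology, while every object of $\cQ$ is isomorphic to its shift by $\nu$. So the cone vanishes.

Hence $H^\vee\cong H[d]$, and the factorization of $\theta$ exhibits $H$ as a retract of $K$. So $\cC$ is smooth. It has a Calabi-Yau class, since $H^!$ is inverse to $H^\vee$.

Finally, suppose that $\cC=\cC'\times\cC''$. As $HH^0(\cQ)=\C$, one factor, say $\cC''$, maps to zero in $\cQ$. By Lemma~\ref{lem:boundary}(3) no non-zero summand of the generator of $\cP_\pm$ is killed by $q_\pm$. So $\cC''$ maps to zero in both $\cP_\pm$, and is zero. By (CY3) we get $HH^0(\cC)=\C$.\qed

\medskip
Trivial coefficients always give $\nu>0$. The next lemma supplies a piece with $\nu<0$. Fix an elliptic curve $E$, and put $\cE=\Perf(E^{36})$.

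\begin{lem}\label{lem:shift}
In the group of autoequivalences of $\cE$ fixing the Calabi-Yau class, the shift $[36]$ is a product of $8$ commutators.
\end{lem}

\proof On $\Perf(E)$ let $a$ be the tensor product with $\cO(0)$, where $0$ is the origin, and let $b$ be the spherical twist by $\cO$. Both fix the Calabi-Yau class, and $aba\cong bab$, $(ab)^6\cong[2]$; see~\cite[Section 3]{ST}. Let them act on the first factor of $E^2$, and work in the group $\Gamma$ of autoequivalences of $\Perf(E^2)$ fixing the Calabi-Yau class.

For a primitive linear form $\ell$ in the coordinates $y,z$ of $E^2$, let $a_\ell$ be the tensor product with $\ell^*\cO(0)$. These elements commute, and they are all conjugate to $a=a_y$ under $SL_2(\Z)\subset\Gamma$. The theorem of the cube gives $a_{y+z}a_{y-z}=a_y^2a_z^2$. Therefore
\[ a^{12}=(a_{y+z}^6a_z^{-6})(a_{y-z}^6a_z^{-6})\]
is a product of two commutators. By the braid relation $b$ is conjugate to $a$, so $ba^{-1}$ is a commutator. Then $[2]=(ab)^6$ is a product of six commutators and $a^{12}$, hence of eight commutators. Now let $\Gamma$ act diagonally on $\cE=\Perf(E^2)^{\otimes 18}$.\qed

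\medskip
Repeating this relation $g-1$ times, we let the fundamental group of a second surface, of genus $8(g-1)$, act on $\cE$ with boundary monodromy $[36(g-1)]$. Let $\cK$ be the category of this surface with coefficients in $\cE$. For it, the degree in Lemma~\ref{lem:boundary} is
\[ 32(g-1)-2-36(g-1)=-(4g-2).\]
By an action of $\bar\pi$ on $\cF$ we mean an action of $\pi$ together with an isomorphism $\partial\cong\id$. For a proper category with such an action, define
\[ \Bun(\cF)=\big(\cW(\cF)\otimes\cE\big)\times_{(\cF\otimes\cE)[x^{\pm1}]}\big(\cF\otimes\cK\big),\qquad |x|=4g-2.\]
This is functorial for $\bar\pi$-equivariant functors. We have $\Bun(\cF\otimes R)=\Bun(\cF)\otimes R$ for a finite-dimensional algebra $R$, since tensoring with $R$ preserves fibres of Hom complexes and quotient sequences.

\begin{cor}\label{cor:bundle}
Let $\cF$ be a $CY_n$ category with an action of $\bar\pi$ fixing the Calabi-Yau class. If $4g-2>2(n+36)+1$, then $\Bun(\cF)$ is a $CY_{n+37}$ category.
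\end{cor}

\proof Both pieces are categories of surfaces with coefficients in $\cF\otimes\cE$, so Lemma~\ref{lem:cy} applies to them. The Hochschild cohomology of $\C[x^{\pm1}]$ is one-dimensional in degrees congruent to $0$ or $1$ modulo $4g-2$, and zero otherwise. By (CY3) and the K\"unneth formula, $HH^0\big((\cF\otimes\cE)[x^{\pm1}]\big)=\C$. Now apply Lemma~\ref{lem:glue}.\qed

\section{Proof of Theorem~\ref{thm:main}}

We apply Corollary~\ref{cor:bundle} twice. The first surface carries the generators of $G$, and the monodromy over the second surface imposes the relations.

We use three standard facts about Maurer-Cartan functors; see~\cite{GM}, and~\cite{ELO} for non-commutative $R$.
\begin{itemize}
\item[(M1)] A map of dg algebras which is bijective on $H^0$ and $H^1$ and injective on $H^2$ induces an isomorphism of the functors $\MC$.
\item[(M2)] A \emph{lift} of $\cC$ over $R$ is a functor $D:\cC\to\cC\otimes R$ with an isomorphism between its reduction modulo $\m$ and the identity. A semi-free resolution of its bimodule defines a class $[D]\in\MC(\cC)(R)$. This is compatible with passing to quotients and with conjugation by autoequivalences.
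\item[(M3)] Let $\cC$ be smooth and let $\cC'$ be a $CY_n$ category. Then $C^*(\cC\otimes\cC')\simeq C^*(\cC)\otimes C^*(\cC')$, and the second factor has an augmentation by (CY3). So $\MC(\cC)$ is a retract of $\MC(\cC\otimes\cC')$, equivariantly for autoequivalences of $\cC$.
\end{itemize}

\begin{lem}\label{lem:restrict}
Let $\cF$ be a $CY_n$ category, and fix a finite set of its autoequivalences. If $g$ is sufficiently large, then for every action of $\bar\pi$ as in Corollary~\ref{cor:bundle} in which the $t_i$ act by members of this set, there is a natural transformation
\[ {\rm res}:\MC(\Bun(\cF))\to\MC(\cF)\]
whose image is fixed by every $t_i$. It satisfies ${\rm res}[\Bun(D)]=[D]$ for every $\bar\pi$-equivariant lift $D$ of $\cF$.
\end{lem}

\proof Put $\cF'=\cF\otimes\cE$, $\cP=\cW(\cF')$ and $\cQ=\cF'[x^{\pm1}]$. Consider the maps of dg algebras
\[ C^*(\Bun(\cF))\to C^*(\cP)\to C^*(\cQ)\to\End(j)=C^*(\cF')[x^{\pm1}]\leftarrow C^*(\cF').\]
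For large $g$ the last arrow satisfies (M1). Together with (M3) this defines ${\rm res}$. By the naturality in Lemma~\ref{lem:boundary}, the lift $\Bun(D)$ induces $D\otimes\id$ on $\cQ$. This gives ${\rm res}[\Bun(D)]=[D]$.

Now let $\delta\in\MC(\cP)(R)$, with image $c\in\MC(\cF')(R)$. We show that $t_i$ fixes $c$. The complexes $\Hom(\id_{\cF'},t_i^{\pm1})$ and $C^*(\cF')$ have cohomology in a range of degrees independent of $g$. By (W1), $\End(\iota_i)$ is the sum of $C^*(\cF')$ and of copies of these complexes, one for each boundary path from $e_i$ to itself, shifted up by the degree of the path. These degrees are at least $2g-2$. So for large $g$ the map $C^*(\cF')\to\End(\iota_i)$ satisfies (M1). Hence some $c_i\in\MC(\cF')(R)$ has the same image in $\MC_{\End(\iota_i)}(R)$ as $\delta$.

Next apply $q$. By Lemma~\ref{lem:boundary}(4), the maps from $C^*(\cF')$ and from $C^*(\cQ)$ to $\End(q\iota_i)$ both factor through the diagonal part
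\[ \End(j)\times\End(j\,t_i^{\pm1})\to\End(q\iota_i).\]
The off-diagonal part is a sum of the same bounded complexes, with shifts congruent to $\pm s_i$ modulo $4g-2$. So for large $g$ this map also satisfies (M1), and $c_i$ and $\delta$ have the same image for each of the two factors. The first factor says that $c_i=c$. The second says that $c_i$ is the conjugate of $c$ by $t_i^{\mp1}$.\qed

\medskip
We now encode $G$ by curves.

\begin{lem}\label{lem:curves}
There are framed surfaces $\Sigma_1$ of arbitrarily large genus with one boundary circle, each with a finite set $S$ of simple closed curves of winding number zero, such that:
\begin{enumerate}
\item Every $\gamma\in S$ meets some $\gamma'\in S$ transversally in one point.
\item With $\pi=\pi_1(\Sigma_1)$, there are homomorphisms $G\xrightarrow{\sigma}\pi/\nc S\xrightarrow{\rho}G$ with $\rho\sigma=\id$ and $\rho(\partial)=1$.
\end{enumerate}
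\end{lem}

\proof Take a finite simplicial $2$-complex with fundamental group $G$. Thicken its $1$-skeleton to an oriented surface and choose a framing. Each triangle gives a simple closed curve $\gamma$.

Take a one-holed torus, framed so that its standard curves $a,b$ have winding number zero. Attach it by a band to the boundary on one side of $\gamma$, and replace $\gamma$ by its band sum with $a$. The old curve, the new curve and $a$ bound a pair of pants. By the Poincar\'e-Hopf formula, the winding number of $\gamma$ changes by $+1$ or $-1$, according to the side chosen. Doing this at least once for every $\gamma$, with a new torus each time, we make all winding numbers zero. Let $S$ consist of the resulting curves and of all the curves $a,b$. Then (1) holds, since each $b$ meets its $a$ and its $\gamma$ once. The quotient of the fundamental group by $S$ is $G$.

Attach bands until the boundary is connected, and send the new free generators to $1\in G$. Then take the boundary connected sum with a mirror copy of the surface, mapped to $G$ in the same way. The boundary loop now maps to $1$. Finally add any number of handles mapping trivially to $G$, and extend the framing. This defines $\Sigma_1$ and $\rho$. The map $\sigma$ is induced by the inclusion of the earlier surface.\qed

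\medskip
Let $\cW_1=\Perf(W_1)$ be the wrapped Fukaya category of $\Sigma_1$ with this framing. By (W4) and (CY2), each $L_\gamma$ with $\gamma\in S$ is a spherical object. So we have autoequivalences~\cite{ST}
\[ T_\gamma={\rm cone}\big(\Hom(L_\gamma,-)\otimes L_\gamma\to\id\big).\]
A homomorphism $f:\pi\to1+\m$ defines a lift $D_f$ of $\cW_1$, through the algebra map
\[ W_1\to W_1\otimes R,\qquad w\mapsto w\otimes f(\deg w).\]

\begin{lem}\label{lem:twist}
The map $f\mapsto[D_f]$ is an isomorphism $\Rep_\pi\cong\MC(\cW_1)$. Moreover:
\begin{enumerate}
\item If $f(\gamma)=1$, there is an isomorphism $T_\gamma D_f\cong D_fT_\gamma$, natural in $R$ and compatible with the transformation $\id\to T_\gamma$.
\item If $[D_f]$ is fixed by $T_\gamma$ for all $\gamma\in S$, then $f(\gamma)=1$ for all $\gamma\in S$.
\end{enumerate}
\end{lem}

\proof There is a map of dg algebras from the group cochains of $\pi$ to $C^*(W_1)$, sending $\phi$ to
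\[ (w_1,\dots,w_k)\mapsto\pm\,\phi(\deg w_1,\dots,\deg w_k)\,w_1\cdots w_k.\]
It induces $f\mapsto[D_f]$ on Maurer-Cartan functors. It satisfies (M1), by (W3) and since $H^2(\pi,\C)=0$.

For (1), let $M$ be a bimodule graded by $\pi/\nc\gamma$. The map $m\mapsto m\otimes f(\deg m)$ shows that tensoring with $M$ commutes with $D_f$, naturally in $M$. By (W4), the transformation $\id\to T_\gamma$ is a morphism of such bimodules.

For (2), we first compute the action of $T_\gamma$ on $HH^1(\cW_1)=H^1(\pi,\C)$. Let $\Omega$ be the Calabi-Yau class of $\cW_1$. For a finite object $X$ put $\lambda_X(\xi)={\rm tr}_X(\xi_X)$. This is the value of the character of $X$ on $\xi\cap\Omega\in HH_0(\cW_1)$, so it is additive in exact triangles. The twist fixes $\Omega$, since the cone of $\id\to T_\gamma$ factors through $\Perf(\C)$. Hence
\[ \lambda_X(T_\gamma\xi)=\lambda_{T_\gamma^{-1}X}(\xi)=\lambda_X(\xi)\pm\chi(L_\gamma,X)\,\lambda_{L_\gamma}(\xi).\]
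By (W4), the functional $\lambda_{L_\gamma}$ is a non-zero multiple of $\xi\mapsto\xi(\gamma)$. Taking $X=L_{\gamma'}$, where $\gamma'\in S$ meets $\gamma$ once, we find a constant $c\neq0$ with
\begin{equation}\label{eq:transvection}
(T_\gamma\xi)(\gamma')=\xi(\gamma')+c\,\xi(\gamma).
\end{equation}

Choose representatives of the curves in $\pi$, and choose $N\geq2$ with $\m^N=0$. Let $\Lambda$ be the quotient of $\C[\pi]$ by the $N$th power of its augmentation ideal $J$, and regard $f$ as an algebra map $\Lambda\to R$. By naturality, $T_\gamma$ acts as $[D_f]\mapsto[D_{f\psi}]$ for some endomorphism $\psi$ of $\Lambda$. Let $I$ be the two-sided ideal generated by $\gamma-1$. Apply (1) to $\Lambda\to\Lambda/I$. After composing $\psi$ with an inner automorphism, we get $\psi\equiv\id$ modulo $I$. So $y=\psi(\gamma')-\gamma'$ lies in $I$. By~\eqref{eq:transvection} we have $y\equiv c(\gamma-1)\not\equiv0$ modulo $J^2$. Thus $y$ spans $I/(JI+IJ)$, and since $J$ is nilpotent, $y$ generates $I$.

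Suppose that $f(\gamma)\in1+\m^s$ for all $\gamma\in S$, as is true for $s=1$. Fix $\gamma$, with $\gamma'$, $\psi$ and $y$ as above. By hypothesis $f\psi=ufu^{-1}$ for some $u\in1+\m$. Then
\[ f(y)=uf(\gamma')u^{-1}-f(\gamma')\in\m^{s+1}.\]
As $y$ generates $I$, we get $f(\gamma)\in1+\m^{s+1}$. Now (2) follows by induction on $s$.\qed

\subsection*{The algebra $A$}
The framing of $\Sigma_1$ differs from the one used in Section 2 by a class in $H^1(\Sigma_1,\Z)$. So $\cW_1=\cW(\Perf\,\C)$, for an action of $\bar\pi$ on $\Perf(\C)$ by even shifts. Take the genus of $\Sigma_1$ to be at least $19$. By Corollary~\ref{cor:bundle},
\[ \cC_1=\Bun(\Perf\,\C)=(\cW_1\otimes\cE)\times_{\cE[x^{\pm1}]}\cK\]
is a $CY_{37}$ category.

Since $L_\gamma$ is finite, the transformation $\id\to T_\gamma$ becomes invertible after applying $q$. Thus $T_\gamma\otimes\id$ and $\id_\cK$ glue to an autoequivalence $\widehat T_\gamma$ of $\cC_1$. The cone of $\id\to\widehat T_\gamma$ factors through $\cE$, and $HH_{37}(\cE)=0$. So $\widehat T_\gamma$ fixes the Calabi-Yau class. These autoequivalences define an action of the free group on $S=\{\gamma_1,\dots,\gamma_l\}$.

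Take a second surface $\Sigma_2$, of genus at least $l$. Map its closed surface group to this free group by
\[ t_{2i-1},\,t_{2i}\mapsto\gamma_i\quad(i\leq l),\qquad t_k\mapsto1\quad(k>2l).\]
This respects the relation~\eqref{eq:relation}. Choose the genus so large that Corollary~\ref{cor:bundle} and Lemma~\ref{lem:restrict} apply. Then
\[ \cC_2=\Bun(\cC_1)\]
is a $CY_{74}$ category, and $\cC=\cC_2\otimes\Perf(E^{d-74})$ is a $CY_d$ category.

By (CY3) the map from $HH_{-d}(\cC)$ to the cyclic homology $HC_{-d}(\cC)$ is an isomorphism. So the non-degenerate trace of $\cC$ is defined on cyclic homology. By~\cite[Section 10.2]{KS}, the endomorphism algebra of a generator of $\cC$ then has a minimal cyclic model $A$. It is finite-dimensional, smooth, of dimension $d$, and $C^*(A)\simeq C^*(\cC)$.

\subsection*{Part (A.)}
By (M3) it suffices to show that $\Rep_G$ is a retract of $\MC(\cC_2)$.

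Let $f:G\to1+\m$ be a homomorphism. Then $f\rho$ is a homomorphism on $\pi_1(\Sigma_1)$ which kills $\partial$ and $S$. Use it to twist the equivariant structure of the functor $\Perf(\C)\to\Perf(R)$, and apply $\Bun$. We get a lift $D$ of $\cC_1$, which induces $D_{f\rho}\otimes\id$ on $\cW_1\otimes\cE$. The isomorphisms of Lemma~\ref{lem:twist}(1) are compatible with $\id\to T_\gamma$, so they glue to isomorphisms $\widehat T_\gamma D\cong D\widehat T_\gamma$. These make $D$ equivariant for the free group on $S$, and hence for the surface group of $\Sigma_2$. Put
\[ \alpha(f)=[\Bun(D)]\in\MC(\cC_2)(R).\]
This is natural in $R$. Inner automorphisms of $R$ act trivially on Maurer-Cartan classes, so $\alpha$ is a natural transformation $\Rep_G\to\MC(\cC_2)$.

In the other direction, consider
\[ \MC(\cC_2)\xrightarrow{\ {\rm res}\ }\MC(\cC_1)\to\MC(\cW_1\otimes\cE)\to\MC(\cW_1)\cong\Rep_{\pi_1(\Sigma_1)}.\]
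By Lemma~\ref{lem:restrict}, the image of the first arrow is fixed by all $\widehat T_\gamma$. The next two arrows intertwine $\widehat T_\gamma$ with $T_\gamma$. By Lemma~\ref{lem:twist}(2), the composite takes values in representations which kill $S$. Pulling back along $\sigma$ gives $\beta:\MC(\cC_2)\to\Rep_G$. The class $\alpha(f)$ is sent successively to $[D]$, to $[D_{f\rho}\otimes\id]$, to $[D_{f\rho}]$ and to $f\rho\sigma=f$. So $\beta\alpha=\id$.

\subsection*{Parts (B.) and (C.)}
Evaluating $\alpha$ on the dual numbers gives the injection $H^1(G,\C)\to HH^1(A)$. Let $U_n$ be the local algebra of upper triangular matrices of size $n+1$ with constant diagonal. Let $\overline U_n$ be its quotient by the matrix unit $E_{1,n+1}$. Classes $\xi_1,\dots,\xi_n\in H^1(B)$ give an element $\sum\xi_i\otimes E_{i,i+1}$ of $\MC_B(U_n/\m^2)$. Their Massey product is defined if and only if this element lifts to $\overline U_n$, and it contains zero if and only if the element lifts to $U_n$~\cite{Dwy}. Both lifting properties are preserved by $\alpha$ and by $\beta$. This proves the first assertion of (B.).

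For the second, take
\[ G=\big\langle\, y,z \;\big|\; [y,[y,\dots,[y,z]\dots]]\,\big\rangle,\]
with $n-1$ copies of $y$, and let $\eta,\zeta\in H^1(G,\C)$ be dual to $y,z$. Send $y$ and $z$ to any elements of $U_n$ congruent modulo $\m^2$ to $1+\sum_{i<n}E_{i,i+1}$ and $1+E_{n,n+1}$. The relator is then sent to $1\pm E_{1,n+1}$. So the $n$-fold product $\langle\eta,\dots,\eta,\zeta\rangle$ is defined and does not contain zero. In a dg algebra with zero differential, every defined Massey product of length at least three contains zero. By (M1), $C^*(A)$ is not formal.

Finally, deformations of the bimodule $A^{\oplus r}$ are controlled by the matrix algebra $M_r(C^*(A))$. Over a commutative Artin algebra $\C\oplus\mathfrak n$, the two functors in (C.) are therefore the values of $\Rep_G$ and $\MC(A)$ on $R=\C\oplus M_r(\mathfrak n)$. So (C.) follows from (A.).\qed

\end{document}
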